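\documentclass[11pt]{amsart}

\usepackage[text={420pt,660pt},centering]{geometry}
\usepackage{amssymb,mathtools,enumitem,microtype}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{proposition}{Proposition}[section]
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{corollary}[proposition]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[proposition]{Definition}
\numberwithin{equation}{section}

\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Sym}{\mathbb{S}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\K}{\mathsf{K}}
\renewcommand{\H}{\mathsf{H}}
\newcommand{\V}{\mathsf{V}}
\newcommand{\eps}{\varepsilon}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\pr}[1]{{(#1)}}
\newcommand{\T}{\intercal}
\newcommand{\bF}{\bar F}
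\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Cov}{Cov}

\begin{document}

\title{Free energy of recurrent generalized linear models}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study Bayesian inference in a network built from finitely many Gaussian matrices and coordinatewise nonlinearities, in which a matrix or its transpose may be applied repeatedly. Examples are feed-forward, residual and recurrent networks, discretized Langevin dynamics of spin glasses, and noisy gradient descent. We prove that the free energy converges and give a variational formula for the limit. The proof uses a Hamilton--Jacobi equation in which neither the nonlinearity nor the initial condition is convex. We solve it using the monotonicity of their gradients. For recurrent networks with odd activation, we deduce a scalar formula for the entropy rate of the observations.
\end{abstract}

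\maketitle

\section{Introduction}

\subsection{Setting and main results}

We begin with the network. Fix $L,m,k_0\in\N$ and symmetric $L\times L$ matrices $A,B$. For $n\in\N$, let $\Phi=(\Phi^\pr1,\dots,\Phi^\pr L)$ be centered, jointly Gaussian $n\times n$ matrices with
\begin{equation}\label{e.cov}
\E\big[\Phi^\pr l_{ij}\Phi^\pr k_{i'j'}\big]=\frac1n\big(A_{lk}\delta_{ii'}\delta_{jj'}+B_{lk}\delta_{ij'}\delta_{ji'}\big).
\end{equation}
Each site $i\le n$ carries a public seed $\chi_i$ and a hidden seed $\omega_i$. The seeds are standard Gaussian vectors in $\R^{k_0}$, independent of each other and of $\Phi$. Given real functions $\varphi_1,\dots,\varphi_L$, define for $l=1,\dots,L$
\begin{equation}\label{e.model}
X^\pr l_i=\varphi_l\big(U^\pr1_i,\dots,U^\pr{l-1}_i,\chi_i,\omega_i\big),\qquad U^\pr l=\Phi^\pr lX^\pr l.
\end{equation}
We regard $X$ and $U$ as $n\times L$ arrays with rows $X_i$ and $U_i$. For an $\R^m$-valued function $\varphi_{L+1}$ and independent standard Gaussian vectors $Z_i$, the observations are
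\begin{equation}\label{e.Y}
Y_i=\varphi_{L+1}(U_i,\chi_i,\omega_i)+Z_i.
\end{equation}
The statistician knows $(Y,\Phi,\chi)$. Writing $p(\,\cdot\,|\,\cdot\,)$ for conditional densities, the free energy is
\[
F_n^\circ=\frac1n\log p(Y|\Phi,\chi).
\]
Thus $-n\E F^\circ_n$ is the conditional entropy of $Y$, and
\[
\frac1nI(\omega;Y|\Phi,\chi)=-\E F_n^\circ-\frac m2\log(2\pi e).
\]

The matrices $A$ and $B$ record how the weights are reused.
\begin{itemize}
\item If $A=I$ and $B=0$, the layers have independent weights. This is the multi-layer model of \cite{CX}, with arbitrary skip connections allowed. Unequal widths are obtained by letting $\chi$ switch off a fraction of the coordinates.
\item If $A_{lk}\equiv1$ and $B=0$, one matrix with i.i.d.\ entries is used at every step. This is a recurrent network.
\item If $A_{lk}\equiv B_{lk}\equiv1$, that matrix is a GOE matrix $J$. An example is the Langevin iteration $x\mapsto x+\eta(\beta Jx-v'(x))+\sqrt{2\eta}\,z$ of a soft-spin Sherrington--Kirkpatrick model. Its last state has the form \eqref{e.Y} after rescaling, so $-\E F^\circ_n$ is, up to a constant, the entropy per spin of that state given $J$.
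\item If $A_{lk}=\mathbf 1_{\{l-k\text{ even}\}}$ and $B_{lk}=\mathbf 1_{\{l-k\text{ odd}\}}$, a matrix alternates with its transpose, as in gradient descent on Gaussian data.
\end{itemize}

Let $\Sym^D_+\subset\Sym^D$ be the positive semi-definite and the symmetric $D\times D$ matrices, with the usual order. We write $a\cdot b=\tr(a^\T b)$, $|a|=\sqrt{a\cdot a}$, $\|a\|$ for the operator norm, and $\circ$ for the entrywise product. The density of $\mathcal N(0,\Gamma)$ is $\gamma_\Gamma$, and $\gamma=\gamma_I$.

The limit is expressed through a process at a single site. For one pair of seeds $(\chi,\omega)$ and an independent centered Gaussian vector $G\in\R^L$, set
\begin{equation}\label{e.site}
\bar X^\pr l=\varphi_l\big(\bar U^\pr1,\dots,\bar U^\pr{l-1},\chi,\omega\big),\qquad \bar U^\pr l=G^\pr l+\sum_{k<l}b_{lk}\bar X^\pr k,
\end{equation}
and $\bar Y=\varphi_{L+1}(\bar U,\chi,\omega)+Z$. The covariance $\Sigma$ of $G$ and the coefficients $b$ are defined by induction on $l$ through
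\[
C=\E\big[\bar X\bar X^\T\big],\qquad\Sigma=A\circ C,\qquad b_{lk}=B_{lk}R_{lk},
\]
where $\sum_{k<l}R_{lk}G^\pr k$ is the $L^2$-projection of $\bar X^\pr l$ on the span of $G^\pr1,\dots,G^\pr{l-1}$. Our assumptions are:
\begin{enumerate}[label={\rm(H\arabic*)}]
\item\label{H1} each $\varphi_l$ is Borel, continuous Lebesgue-a.e., and of at most linear growth;
\item\label{H2} $A+B\ge0$, $A-B\ge0$, and $A_{ll}>0$ for all $l$;
\item\label{H3} $C$ is positive definite.
\end{enumerate}
They imply $\Sigma>0$ by the Schur product theorem.

We split $2L\times2L$ matrices into four $L\times L$ blocks, and set
\begin{equation}\label{e.K}
\K q=\begin{pmatrix}A\circ q_{22}&B\circ q_{21}\\B\circ q_{12}&A\circ q_{11}\end{pmatrix},\qquad \D=\big\{h\in\Sym^{2L}_+:h_{11}<\Sigma\big\}.
\end{equation}
For $h\in\D$, write $\sqrt h=(\Lambda_1,\Lambda_2)$ with blocks of size $2L\times L$. Using independent standard Gaussian vectors $N\in\R^{2L}$ and $N'\in\R^L$, realize $G$ and an additional observation as
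\[
G=\Lambda_1^\T N+\sqrt{\Sigma-h_{11}}\,N',\qquad \bar Y'=\Lambda_2\bar X+N.
\]
The single-site free energy is
\begin{equation}\label{e.psi}
\psi(h)=\E\log\frac{p(\bar Y,\bar Y'|\chi)}{\gamma(\bar Y')}.
\end{equation}
It is $C^1$ on $\D$ by Lemma~\ref{l.der}. For $t\in(0,1)$, we call $q$ a \emph{fixed point at time $t$} if $t\K q\in\D$ and $q=2\nabla\psi(t\K q)$. Its \emph{value} is
\[
\V_t(q)=\psi(t\K q)-\frac t4\,q\cdot\K q.
\]

\begin{theorem}\label{t.main}
Under \ref{H1}--\ref{H3}, $\E F_n^\circ$ converges to
\begin{equation}\label{e.main}
\mathcal P=\sup_{\substack{q\in\Sym_+^{2L}\\ q_{22}<C}}\ \inf_{\substack{h\in\D\\ h\ge\K q}}\Big\{\psi(h)-\frac12\,q\cdot h+\frac14\,q\cdot\K q\Big\}.
\end{equation}
Moreover:
\begin{enumerate}
\item $\mathcal P=\lim_{t\uparrow1}\max\V_t(q)$, where the maximum is over the fixed points at time $t$;
\item $\frac1nI(\Phi;Y|\chi)$ converges to $\mathcal P-\psi(0)$;
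\item if $B=0$, then, with $q$ and $r$ now ranging over $\Sym^L_+$,
\begin{equation}\label{e.B=0}
\mathcal P=\sup_{q<C}\ \inf_{r}\Big\{\psi\big((A\circ q)\oplus r\big)-\frac12\,q\cdot r\Big\}.
\end{equation}
\end{enumerate}
\end{theorem}

Part (1) is the usual prescription of the replica method: among the solutions of the state evolution equations, select the one with the largest free energy. For gradient descent with a noisy last step, part (2) gives the information that the \emph{last iterate alone} carries about the data matrix.

The order parameters in \eqref{e.B=0} couple all pairs of steps. For a natural class of recurrent networks they reduce to scalars. Let $\varphi$ (real-valued) and $\phi$ ($\R^m$-valued) be functions of $(u,\chi,\omega)$ that satisfy \ref{H1} and are odd in $(u,\omega)$. Suppose that $\rho>0$ satisfies $\rho=\E\varphi(\sqrt\rho N,\chi,\omega)^2$, with $N$ a standard Gaussian variable. Let $\Phi$ be one matrix with i.i.d.\ $\mathcal N(0,1/n)$ entries, and let $U^\pr0$ have hidden i.i.d.\ $\mathcal N(0,\rho)$ entries. With fresh hidden seeds at each step, set for $0\le l\le L$
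\begin{equation}\label{e.rnn}
\begin{gathered}
X^\pr{l+1}_i=\varphi\big(U_i^\pr l,\chi_i,\omega_i^\pr l\big),\qquad U^\pr{l+1}=\Phi X^\pr{l+1},\\
Y^\pr l_i=\phi\big(U_i^\pr l,\chi_i,\omega_i^\pr l\big)+Z^\pr l_i.
\end{gathered}
\end{equation}
Since $\phi$ may depend on $\chi$, this includes networks in which only some neurons are recorded. For $q\in[0,\rho)$, $r\ge0$ and independent standard Gaussians $N,N',Z,Z'$, let
\[
u=\sqrt qN+\sqrt{\rho-q}N',\qquad y=\phi(u,\chi,\omega)+Z,\qquad y'=\sqrt r\varphi(u,\chi,\omega)+Z',
\]
and define
\[
\Psi(q,r)=\E\log\frac{p(y,y'|\chi,N)}{\gamma(y')},\qquad \mathsf W(q,q')=\inf_{r\ge0}\Big\{\Psi(q,r)-\frac12q'r\Big\}.
\]

\begin{theorem}\label{t.rnn}
For the network \eqref{e.rnn}, with the convention $q_0=q_{L+1}=0$,
\begin{equation}\label{e.rnnL}
\lim_{n\to\infty}\E F^\circ_n=\sup_{q_1,\dots,q_L\in[0,\rho)}\ \sum_{l=0}^L\mathsf W(q_l,q_{l+1}).
\end{equation}
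The limit is the same if $\Phi$ is redrawn independently at each step. Moreover,
\begin{equation}\label{e.rate}
\lim_{L\to\infty}\lim_{n\to\infty}\frac1L\E F^\circ_n=\sup_{q\in[0,\rho)}\inf_{r\ge0}\Big\{\Psi(q,r)-\frac12qr\Big\}.
\end{equation}
\end{theorem}

Up to sign, \eqref{e.rate} is the entropy rate per neuron of the hidden Markov model \eqref{e.rnn}. For deterministic dynamics, it measures how fast chaos reveals information about the initial condition.

\begin{corollary}\label{c.chaos}
In \eqref{e.rnn}, suppose that $\varphi$ depends on $u$ only and is $C^1$ with bounded derivative, and that $\phi=\sqrt\beta\varphi$. Then
\[
\lim_{\beta\to\infty}\lim_{L\to\infty}\lim_{n\to\infty}\frac{I(U^\pr0;Y|\Phi)}{nL}=\frac12\sup_{s\ge0}\Big\{\E\log\big(1+s\,\varphi'(\sqrt\rho N)^2\big)-s\Big\}.
\]
\end{corollary}

The right-hand side is positive exactly when $\E\varphi'(\sqrt\rho N)^2>1$, which is the mean-field criterion for chaos \cite{MSS}.

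\subsection{Comments on assumptions}

Assumption \ref{H1} allows ReLU and sign activations. It also allows discrete priors, written as functions of the seeds. The two inequalities in \ref{H2} say that \eqref{e.cov} is a covariance.

Assumption \ref{H3} holds whenever each $\varphi_l$ adds its own independent noise. If the $\varphi_l$ are Lipschitz, adding such noise with size $\eps$ changes $\E F_n^\circ$ by $O(\eps)$ uniformly in $n$, by Lemma~\ref{l.channel}. In that case the limit exists without \ref{H3}.

The weights are Gaussian throughout, and $L$ is fixed as $n\to\infty$. We do not show that the limits in $n$ and $L$ in \eqref{e.rate} commute.

\subsection{Related works}

The free energy of generalized linear models was computed for one layer in \cite{BKMMZ}, for two layers in \cite{Gabrie}, and for any number of layers in \cite{CX}. The multi-layer formula was predicted in \cite{Manoel}. Matrix order parameters appear in \cite{Aubin}, structured priors in \cite{XMZK}, and a formula for tree networks is proposed in \cite{Reeves}. In all these models, each matrix multiplies a signal that is independent of it. This is what allows \cite{CX} to remove one layer at a time. To our knowledge, no limit formula has been proved for nonlinear models in which this independence fails.

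The forward behavior of \eqref{e.model} is well understood. The process \eqref{e.site} is that of dynamical mean-field theory and state evolution \cite{SCS,BAG,Bolthausen,BM,Yang,CCM}. These results describe empirical averages along a trajectory, whereas the free energy depends on the posterior over all trajectories. A non-rigorous replica analysis of the posterior in a kinetic Ising model with hidden spins was given in \cite{BRO}. The information between the data and the output of an algorithm is used in \cite{XR} to bound generalization errors. For noisy iterations, \cite{PJL} bounds it by the information in the whole trajectory.

We follow the Hamilton--Jacobi approach of \cite{Mourrat,CX}. The definition of weak solutions through increasing differences is adapted from \cite{CX}, and the concentration of matrix overlaps under a perturbation goes back to \cite{Barbier,Mourrat}. The known ways of selecting the solution do not apply here. The Hopf formula and the selection principle of \cite{CMX} require convexity, and $\psi$ need not be convex. The $L^1$ argument of \cite{CX} requires a divergence to have a sign, which monotonicity does not provide on a cone of matrices. We instead prove a lower bound from a correlation inequality of Harris type \cite{Harris}, and an upper bound by showing that backward characteristics never meet a singularity. The scalar reduction in Theorem~\ref{t.rnn} is analogous to the rank reduction of \cite{BKR}, but has a different proof.

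Section~\ref{s.approx} introduces an enriched model and derives an approximate equation. Section~\ref{s.weak} solves the limiting equation, and Section~\ref{s.cvg} proves the results stated above. Section~\ref{s.aux} contains the estimates on Gaussian channels and the state evolution coupling used along the way. The letter $c$ denotes positive constants that do not depend on $n$.

\section{Approximate Hamilton--Jacobi equations}\label{s.approx}

\subsection{Enrichment}

Let $(\Phi(t))_{t\in[0,1]}$ be a Brownian motion with $\Phi(1)=\Phi$. For $\kappa\in[0,1]$, let $\Gamma=(1-\kappa)\Sigma$, and let $W\in\R^{n\times L}$ have independent $\mathcal N(0,\Gamma)$ rows. The \emph{$\kappa$-model} is given by \eqref{e.model} and \eqref{e.Y}, with the definition of $U$ changed to
\begin{equation}\label{e.kappa}
U^\pr l=\Phi^\pr l(\kappa)X^\pr l+W^\pr l+(1-\kappa)\sum_{k<l}b_{lk}X^\pr k.
\end{equation}
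The $1$-model is the original one, and the $0$-model consists of $n$ independent copies of \eqref{e.site}. For $\kappa<1$ and $h\in(1-\kappa)\D$, we realize $W$ and a side channel as
\[
W_i=\Lambda_1^\T N_i+\sqrt{\Gamma-h_{11}}\,N_i',\qquad Y_i'=\Lambda_2X_i+N_i.
\]
For $t\le\kappa$, the data are $\mathcal O=(\Phi(t),\chi,Y,Y')$, so only a part of the weights is known. The enriched free energy is
\begin{equation}\label{e.F}
\bF_n^\kappa(t,h)=\frac1n\E\log\frac{p(Y,Y'|\Phi(t),\chi)}{\gamma(Y')}.
\end{equation}
In particular, $\bF^0_n(0,\cdot)=\psi$.

The side channel is an ordinary Gaussian channel in disguise. The matrix $\Xi=I-\Lambda_1\Gamma^{-1}\Lambda_1^\T$ is positive definite, and $Z_i'=\Xi^{-1/2}(N_i-\Lambda_1\Gamma^{-1}W_i)$ is a standard Gaussian vector independent of $W$. We have
\begin{equation}\label{e.channel}
\Xi^{-1/2}Y_i'=\Xi^{-1/2}\sqrt h\,S_i+Z_i',\qquad S_i=(\Gamma^{-1}W_i,X_i).
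\end{equation}
The signal-to-noise matrix is $\hat h=\sqrt h\,\Xi^{-1}\sqrt h$. For $h>0$ it satisfies $\hat h^{-1}=h^{-1}-(\Gamma^{-1}\oplus0)$. Hence $h\mapsto\hat h$ is a diffeomorphism from the interior of $(1-\kappa)\D$ onto the positive definite matrices.

Let $V$ be the $n\times2L$ array with rows
\begin{equation}\label{e.V}
V_i=(\zeta_i,X_i),\qquad\zeta_i=(\Gamma-h_{11})^{-1}\big(W_i-\Lambda_1^\T Y_i'+h_{12}X_i\big)=(\Gamma-h_{11})^{-1/2}N_i'.
\end{equation}
We write $\la\,\cdot\,\ra$ for the expectation given $\mathcal O$. For conditionally independent copies $V^1,V^2$ of $V$, the overlap is $Q=\frac1n(V^1)^\T V^2$. By \ref{H1},
\begin{equation}\label{e.moments}
|X|+|U|\le c\big(1+\max_l\|\Phi^\pr l(\kappa)\|\big)^L\big(\sqrt n+|\chi|+|\omega|+|W|\big).
\end{equation}
So all moments of $|V|/\sqrt n$ and $|S|/\sqrt n$ are bounded in $n$, locally uniformly in $h$.

The map $\K$ is self-adjoint. It preserves $\Sym^{2L}_+$, because $\K q$ is the entrywise product of the positive semi-definite matrix $\left(\begin{smallmatrix}A&B\\B&A\end{smallmatrix}\right)$ with a conjugate of $q$. We define
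\[
\H(p)=p\cdot\K p,
\]
and note that $\H(p)\ge0$ if $p\ge0$ or $p\le0$. The symbol $\nabla$ denotes the gradient in $h\in\Sym^{2L}$.

\begin{proposition}\label{p.approx}
For $\kappa<1$ and every compact subset $\mathcal B$ of the interior of $(1-\kappa)\D$,
\[
\lim_{n\to\infty}\int_0^\kappa\!\!\int_{\mathcal B}\big|\partial_t\bF^\kappa_n-\H(\nabla\bF_n^\kappa)\big|\,\dd h\,\dd t=0.
\]
\end{proposition}

The next statement says that the unknown part of the weights acts like independent noise. It is proved in Section~\ref{s.consistent}.

\begin{proposition}\label{p.consistent}
\leavevmode
\begin{enumerate}
\item For $t\le\kappa<1$ and $h\in(1-\kappa)\D$, we have $\bF^\kappa_n(t,h)-\bF^t_n(t,h)\to0$. The same holds for $\kappa=1$ and $h=0$, with $Y'$ omitted.
\item For $h_0\in\D$, we have $\lim_{t\uparrow1}\limsup_{n}\big|\bF_n^t(t,(1-t)h_0)-\E F_n^\circ\big|=0$.
\end{enumerate}
\end{proposition}

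\subsection{Derivatives}

\begin{lemma}\label{l.der}
For $\kappa<1$, the function $\bF^\kappa_n$ is locally Lipschitz uniformly in $n$, and is $C^1$ in $h$. It satisfies
\[
\nabla\bF^\kappa_n=\frac12\E\la Q\ra,\qquad\partial_t\bF^\kappa_n=\frac14\E\la Q\cdot\K Q\ra\quad\text{for a.e. }t.
\]
Moreover, $0\le2\nabla\bF^\kappa_n\le\frac1n\E V^\T V$, and $\nabla\bF^\kappa_n(t,h)\le\nabla\bF^\kappa_n(t,h')$ whenever $h\le h'$.
\end{lemma}

\begin{proof}
By \eqref{e.channel} and \eqref{e.moments}, all these quantities are continuous in $h$. So we may assume $h>0$.

For $u\in\R^{n\times L}$ and given seeds, define $x$ by the first relation in \eqref{e.model}. For an $L$-tuple of matrices $\mathsf a$, let
\[
w^\pr l=u^\pr l-\mathsf a^\pr lx^\pr l-(1-\kappa)\sum_{k<l}b_{lk}x^\pr k.
\]
Since $x^\pr l$ depends only on earlier columns of $u$, the map $u\mapsto w$ preserves Lebesgue measure. For $\xi\in\R^{n\times2L}$ with rows $(\xi_{i,1},\xi_{i,2})$, set
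\begin{multline*}
\mathcal Z_{\kappa,h}(\mathsf a,\xi,y)=\int\prod_{i=1}^n\Big[\gamma\big(y_i-\varphi_{L+1}(u_i,\chi_i,\omega_i)\big)\,\gamma_{\Gamma-h_{11}}(w_i-\xi_{i,1}+h_{12}x_i)\\
\times e^{\xi_{i,2}\cdot x_i-\frac12x_i\cdot h_{22}x_i}\,\gamma(\omega_i)\Big]\dd u\,\dd\omega.
\end{multline*}
Let $\mathcal Z_{t,h}(\mathsf a,\xi,y)$ be the average of $\mathcal Z_{\kappa,h}(\mathsf a+\Phi(\kappa)-\Phi(t),\xi,y)$ over the Brownian increment. Substituting $N_i=Y_i'-\Lambda_2X_i$ shows that the ratio in \eqref{e.F} is $\mathcal Z_{t,h}(\Phi(t),Y'\sqrt h,Y)$. At this point,
\begin{equation}\label{e.scores}
\nabla_\xi\log\mathcal Z_{t,h}=\la V\ra,\qquad\nabla_{\mathsf a^\pr l}\log\mathcal Z_{t,h}=\big\la\zeta^\pr l(X^\pr l)^\T\big\ra.
\end{equation}

Let $d\ge0$ and let $\xi'$ have independent $\mathcal N(0,d)$ rows. Then
\begin{equation}\label{e.mart}
\E_{\xi'}\mathcal Z_{t,h+d}(\mathsf a,\xi+\xi',y)=\mathcal Z_{t,h}(\mathsf a,\xi,y).
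\end{equation}
Indeed, the factor $\exp(\xi'_{i,2}\cdot x_i-\frac12x_i\cdot d_{22}x_i)$ shifts the mean of $\xi'_{i,1}$ by $d_{12}x_i$. This cancels the added term $d_{12}x_i$, and what remains is a convolution of Gaussian densities.

Now fix $\tau\ge0$ and $d\ge0$ with $(t+\tau,h+d)$ in the domain. Under a reference law $\mathbb P_0$, let $\mathsf a_s=\Phi(t+s\tau)$ for $s\in[0,1]$. Let $\xi_s$ be an independent process whose rows are independent, start from $\mathcal N(0,h)$, and then move as Brownian motions with covariance $d$. By \eqref{e.mart}, the process $\mathcal Z_s=\mathcal Z_{t+s\tau,h+sd}(\mathsf a_s,\xi_s,y)$ is a positive martingale.

Under the probability measure $\mathcal Z_1\,\dd\mathbb P_0\,\dd y$, the triple $(\mathsf a_s,\xi_s,y)$ has the law of the data at the parameters $(t+s\tau,h+sd)$. By It\^o's formula and Girsanov's theorem, $\log\mathcal Z_s$ is then a local martingale plus half of its quadratic variation. By \eqref{e.cov} and \eqref{e.scores}, the quadratic variation grows at the rate
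\[
n\,d\cdot\la Q\ra+n\tau\big\la Q_{11}\cdot(A\circ Q_{22})+Q_{12}\cdot(B\circ Q_{21})\big\ra=n\Big\la d\cdot Q+\frac\tau2\,Q\cdot\K Q\Big\ra.
\]
This is integrable by \eqref{e.moments}. Taking expectations gives both derivatives and the Lipschitz bound.

The bounds on the gradient follow from $\la Q\ra=\frac1n\la V\ra^\T\la V\ra$. Finally, differentiating \eqref{e.mart} in $\xi$ shows that $\nabla_\xi\log\mathcal Z_s$ is a martingale under the tilted measure. Its matrix of second moments is therefore nondecreasing in $s$, which gives the monotonicity.
\end{proof}

We also need a lower bound on $\psi$. The entropy of $(\bar Y,\bar Y')$ is at most $c\log(2+|h|)$, and $\E|\bar Y'|^2\ge C\cdot h_{22}-c|h|^{1/2}$. Hence
\begin{equation}\label{e.growth}
\psi(h)\ge\frac12\,C\cdot h_{22}-c\big(1+|h|^{1/2}\big).
\end{equation}
On $\D$, the block $h_{11}$ is bounded and $|h_{12}|\le c|h_{22}|^{1/2}$. So if $q_{22}<C$, then $\psi(h)-\frac12q\cdot h$ tends to $+\infty$ at least linearly in $|h|$.

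\subsection{Proof of Proposition~\ref{p.approx}}

With $\bar Q=\E\la Q\ra$, Lemma~\ref{l.der} gives
\[
\partial_t\bF_n^\kappa-\H(\nabla\bF^\kappa_n)=\tfrac14\E\big\la(Q-\bar Q)\cdot\K(Q-\bar Q)\big\ra.
\]
In view of the moment bounds, it suffices to fix $t$ and prove that $\E\la|Q-\bar Q|\ra\to0$ in $L^1(\mathcal B)$. We integrate in the variable $\hat h$. Let
\[
\mathcal E=\frac1n\big\la(S-\la S\ra)^\T(S-\la S\ra)\big\ra,\qquad\mathsf e(\hat h)=\E\tr\mathcal E.
\]
The function $\mathsf e$ is nonincreasing, and bounded uniformly in $n$. By \eqref{e.V}, we have $V-\la V\ra=(S-\la S\ra)\mathsf A$ for a deterministic, locally bounded matrix $\mathsf A$.

\subsubsection{Fluctuations given the data}
Let $\Cov(S)$ be the conditional covariance of the $2Ln$ entries of $S$. By \eqref{e.second} below, the derivative of $\mathsf e$ in the direction $I$ is $-\frac1n\E|\Cov(S)|^2$. So $\int_{\mathcal B}\E|\Cov(S)|^2\le cn$. From
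\[
n(Q-\la Q\ra)=(V^1-\la V\ra)^\T V^2+\la V\ra^\T(V^2-\la V\ra)
\]
and the Cauchy--Schwarz inequality, we obtain
\[
\E\la|Q-\la Q\ra|\ra\le c\big(n^{-1}\E\|\Cov(S)\|\big)^{1/2}.
\]
This tends to zero in $L^1(\mathcal B)$.

\subsubsection{Fluctuations of the data}
We have $\la Q\ra=\frac1n\la V^\T V\ra-\mathsf A^\T\mathcal E\mathsf A$. By Lemma~\ref{l.SE} and the law of large numbers, $\frac1nV^\T V$ converges in $L^1$ to a constant matrix. It remains to show that $\mathcal E$ concentrates.

Fix $0\le r\le I$ and $\eps>0$. Let $\mathcal I$ be the mutual information between $S$ and a further observation $S\sqrt{\eps r}+Z''$, computed under the conditional law given $\mathcal O$. Let $\mathcal E^\eps$ be the expectation, given $\mathcal O$, of the error matrix obtained after observing $\sqrt\eps S+Z''$. The I-MMSE relation, and the fact that more data reduce the error matrix, give
\[
0\le r\cdot\mathcal E-\frac{2\mathcal I}{n\eps}\le r\cdot(\mathcal E-\mathcal E^\eps)\le\tr(\mathcal E-\mathcal E^\eps).
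\]
Up to a constant, $\mathcal I$ is the expectation given $\mathcal O$ of a difference of two log-densities, one with and one without the further observation. So Lemma~\ref{l.concent} gives $\E|\mathcal I-\E\mathcal I|=o(n)$. Therefore
\[
\E|r\cdot(\mathcal E-\E\mathcal E)|\le2\big(\mathsf e(\hat h)-\mathsf e(\hat h+\eps I)\big)+o(1).
\]
The first term on the right has integral at most $c\eps$ over $\mathcal B$. We let $n\to\infty$ and then $\eps\to0$. Finitely many choices of $r$ span $\Sym^{2L}$, so the proof is complete.\qed

\section{Weak solutions}\label{s.weak}

We now study the equation
\begin{equation}\label{e.HJ}
\partial_tf=\H(\nabla f)\quad\text{on}\quad\Omega=\big\{(t,h):t\in[0,1),\ h\in(1-t)\D\big\},\qquad f(0,\cdot)=\psi.
\end{equation}
A function $g$ has \emph{increasing differences} if
\[
g(h+d+d')-g(h+d)\ge g(h+d')-g(h)\qquad\text{for all }d,d'\ge0
\]
such that the four points lie in its domain. A continuous function with this property is convex along every line with direction in $\Sym^{2L}_+$. Its gradient, where defined, is nondecreasing.

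\begin{definition}\label{d.weak}
A locally Lipschitz function $f:\Omega\to\R$ with $f(0,\cdot)=\psi$ is a weak solution of \eqref{e.HJ} if
\begin{enumerate}
\item almost everywhere, $\nabla f\ge0$, $\ 2(\nabla f)_{11}\le((1-t)\Sigma-h_{11})^{-1}$, and $2(\nabla f)_{22}\le C$;
\item $\partial_tf=\H(\nabla f)$ almost everywhere;
\item $f(t,\cdot)$ has increasing differences for every $t$.
\end{enumerate}
\end{definition}

In this section, $f$ is a weak solution and $t\in(0,1)$. Since $\partial_tf\ge0$, we have $f(t,\cdot)\ge\psi$. Also, $f$ is Lipschitz on each set $\{(1-t)\Sigma-h_{11}\ge\eta I\}$ with $\eta>0$.

\begin{proposition}\label{p.lower}
For $(t,h_0)\in\Omega$ and $q\in\Sym_+^{2L}$ with $q_{22}<C$,
\begin{equation}\label{e.lower}
f(t,h_0)\ge\inf_{h\in\D,\ h\ge h_0+t\K q}\Big\{\psi(h)-\frac12q\cdot(h-h_0)\Big\}+\frac t4\,q\cdot\K q.
\end{equation}
If $B=0$, then for $q\in\Sym_+^L$ with $q<C$,
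\begin{equation}\label{e.lower0}
f(t,0)\ge\inf_{r\in\Sym^L_+}\Big\{\psi\big(t(A\circ q)\oplus r\big)-\frac12q\cdot r\Big\}.
\end{equation}
\end{proposition}

\begin{proposition}\label{p.char}
For almost every small $\lambda>0$, the function $f(t,\cdot)$ is differentiable at $\lambda I$, and $q=2\nabla f(t,\lambda I)$ satisfies
\[
q=2\nabla\psi(\lambda I+t\K q),\qquad f(t,\lambda I)=\psi(\lambda I+t\K q)-\frac t4\,q\cdot\K q.
\]
\end{proposition}

\begin{corollary}\label{c.max}
We have $f(t,0)=\max\V_t(q)$, where the maximum is over the fixed points at time $t$. There is a maximizer $q^+$ such that $q\le q^+$ for every maximizer $q$.
\end{corollary}

\subsection{Proof of Proposition~\ref{p.lower}}

\subsubsection{A regularization that gives supersolutions}
Choose a basis $(E_j)$ of $\Sym^{2L}$ with $E_j\ge0$ and $\sum_jE_j\le I$. Let $(\eta_j)$ be independent variables with a smooth density compactly supported in $(0,1)$. Define
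\[
f_\eps(s,h)=\E f\Big(s,h+\eps\sum_j\eta_jE_j\Big)\qquad\text{for }h\ge0,\ h_{11}<(1-s)\Sigma-\eps I.
\]
This function is smooth in $h$, and $\nabla f_\eps$ is continuous in $(s,h)$. We have $f_\eps\ge\psi$, $\nabla f_\eps\ge0$ and $2(\nabla f_\eps)_{22}\le C$.

The matrix $P=\nabla f(s,h+\eps\sum_j\eta_jE_j)$ is nondecreasing in each $\eta_j$. Let $\E_j$ denote the average over $\eta_j$, and let $P'$ be obtained from $P$ by resampling $\eta_j$. Then $P-P'$ is positive or negative semi-definite, so
\[
\E_j\H(P)-\H(\E_jP)=\tfrac12\E_j\H(P-P')\ge0,
\]
where the last average includes the resampled variable. The matrix $\E_jP$ is still nondecreasing in the other variables. Repeating the argument gives $\E\H(P)\ge\H(\E P)$. Hence
\begin{equation}\label{e.super}
f_\eps(s_2,h)-f_\eps(s_1,h)\ge\int_{s_1}^{s_2}\H(\nabla f_\eps(s,h))\,\dd s,\qquad s_1\le s_2.
\end{equation}

\subsubsection{Proof of \eqref{e.lower}}
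Let $p=q/2$ and $h^*(s)=h_0+(t-s)\K q$. For small $\delta,\eps>0$, consider
\begin{multline*}
\mathcal T(s,h)=f_\eps(s,h)-p\cdot h-s\H(p)+\delta s\\
-\delta\log\det\big(h-h^*(s)\big)-\delta\log\det\big((1-s)\Sigma-\eps I-h_{11}\big),
\end{multline*}
on the set where $s\in[0,t]$ and both matrices are positive definite. By \eqref{e.growth} and $f_\eps\ge\psi$, it attains its minimum at some point $(s,h)$. There, $p'=\nabla f_\eps(s,h)$ satisfies $p'+n_2=p+n_1$, where
\[
n_1=\delta\big(h-h^*(s)\big)^{-1},\qquad n_2=\delta\big((1-s)\Sigma-\eps I-h_{11}\big)^{-1}\oplus0.
\]
We have $\H(n_2)=0$ and $2A\circ p'_{22}\le\Sigma$. Therefore
\[
\H(p')+(n_2)_{11}\cdot\Sigma\ge\H(p'+n_2)=\H(p+n_1)\ge\H(p)+n_1\cdot\K q.
\]
Suppose $s>0$. By \eqref{e.super}, the lower left derivative of $\mathcal T(\cdot,h)$ at $s$ is at least
\[
\H(p')-\H(p)+\delta-n_1\cdot\K q+(n_2)_{11}\cdot\Sigma\ge\delta,
\]
which contradicts minimality. So $s=0$, and $\mathcal T(t,h_0+\lambda I)\ge\inf\mathcal T(0,\cdot)$ for small $\lambda>0$.

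The two logarithmic terms are bounded below by $-c\delta\log(2+|h|)$. By \eqref{e.growth}, we can thus send $\delta\to0$. Sending $\eps\to0$ and $\lambda\to0$ next gives \eqref{e.lower}.

\subsubsection{Proof of \eqref{e.lower0}}
We minimize, over $s\in[0,t]$ and $r>0$, the function
\[
f_\eps\big(s,(t-s)(A\circ q)\oplus r\big)-\tfrac12q\cdot r+\delta s-\delta\log\det r.
\]
The minimum is attained, again by \eqref{e.growth}. At a minimizer, $p'=\nabla f_\eps$ satisfies $2p'_{22}\ge q$. Since $B=0$, we have $\H(p')=2p'_{11}\cdot(A\circ p'_{22})$. If $s>0$, the lower left derivative in $s$ would be at least $p'_{11}\cdot(A\circ(2p'_{22}-q))+\delta>0$. So $s=0$, and we conclude as before.\qed

\subsection{Proof of Proposition~\ref{p.char}}

\subsubsection{One direction controls all directions}
Let $g$ be Lipschitz with increasing differences on $\{\|d\|\le3r\}$. We claim that, at points of differentiability with $\|d\|,\|d'\|\le r$,
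\begin{equation}\label{e.osc}
\|\nabla g(d)-\nabla g(d')\|\le\frac{g(3rI)-g(2rI)-g(-2rI)+g(-3rI)}r.
\end{equation}
Choose points of differentiability $d^\pm$ with $rI\le\pm d^\pm\le2rI$. Both gradients lie between $\nabla g(d^-)$ and $\nabla g(d^+)$. So the left-hand side is at most $\tr\nabla g(d^+)-\tr\nabla g(d^-)$. By convexity along $I$ and increasing differences,
\[
r\tr\nabla g(d^+)\le g(d^++rI)-g(d^+)\le g(3rI)-g(2rI).
\]
In the same way, $r\tr\nabla g(d^-)\ge g(-2rI)-g(-3rI)$. This proves \eqref{e.osc}.

The convex function $\lambda\mapsto f(t,\lambda I)$ has a second-order expansion at almost every point. Fix such a $\lambda>0$. By \eqref{e.osc}, the oscillation of $\nabla f(t,\cdot)$ within distance $r$ of $\lambda I$ is $O(r)$. Hence $p=\nabla f(t,\lambda I)$ exists, it obeys the bounds in Definition~\ref{d.weak}(1), and
\begin{equation}\label{e.start}
f(t,\lambda I+d)=f(t,\lambda I)+p\cdot d+O(|d|^2).
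\end{equation}

For $s\in[0,t]$ and $|d|\le r_0$, define
\[
g(s,d)=f(t-s,\lambda I+2s\K p+d)-f(t,\lambda I)-s\H(p)-p\cdot d.
\]
Since $2(\K p)_{11}\le\Sigma$, the function $g$ is well defined and Lipschitz if $r_0$ is small. It has increasing differences in $d$. Expanding the quadratic form $\H$ gives
\begin{equation}\label{e.g}
\partial_sg=-\H(\nabla g)\quad\text{a.e.}
\end{equation}
We call $s$ \emph{good with constant $c_0$} if $|g(s,d)|\le c_0|d|^2$ for all $|d|\le r_0$. By \eqref{e.start}, the time $s=0$ is good. The proposition follows if $s=t$ is good, because then $g(t,\cdot)$ and its gradient vanish at $0$.

\subsubsection{Good times persist for a while}
Suppose that $s_0$ is good with constant $c_0\ge1$. For $0<\delta\le r_0/4$, let
\[
\mu(s)=\max\Big\{1,\ \sup_{|d|\le r_0}\frac{|g(s,d)|}{\delta^2+|d|^2}\Big\}.
\]
Let $|d|\le r_0/4$ and $r=(\delta^2+|d|^2)^{1/2}$. For a unit vector $v$, convexity along $vv^\T$ bounds $|v\cdot\nabla g(s,d)v|$ by
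\[
\max_\pm\frac{|g(s,d\pm rvv^\T)-g(s,d)|}r\le6\mu(s)r.
\]
For $|d|>r_0/4$, the Lipschitz bound gives $|\nabla g|\le cr$. By \eqref{e.g}, we get $|\partial_sg|\le c\mu(s)^2(\delta^2+|d|^2)$ a.e. Thus
\[
\mu(s)\le c_0+c\int_{s_0}^s\mu^2,
\]
with $c$ independent of $\delta$. It follows that $\mu\le2c_0$ on an interval to the right of $s_0$ whose length does not depend on $\delta$. Letting $\delta\to0$, all times in that interval are good.

\subsubsection{The constant stays bounded}
Suppose that every $s\in[0,s_1)$ is good. For such $s$, we have $g(s,0)=0$ and $\nabla g(s,0)=0$. By monotonicity, $\nabla g(s,d)\ge0$ for a.e.\ $d\ge0$, and $\nabla g(s,d)\le0$ for a.e.\ $d\le0$. On both cones, \eqref{e.g} gives $\partial_sg\le0$. Hence
\[
0\le g(s,\pm rI)\le g(0,\pm rI)\le cr^2
\]
for small $r$. By \eqref{e.osc}, $|\nabla g(s,d)|\le c|d|$ in a fixed neighborhood of $0$, with $c$ independent of $s$. So all $s<s_1$ are good with a common constant, and $s_1$ is good by continuity. Together with the previous step, this shows that $t$ is good.\qed

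\subsection{Proof of Corollary~\ref{c.max}}

Let $q$ be a fixed point at time $t$. Then $q\ge0$ and $q_{22}\le C$ by Lemma~\ref{l.der}. Since $\nabla\psi$ is monotone,
\begin{equation}\label{e.tangent}
\psi(t\K q+d)\ge\psi(t\K q)+\tfrac12q\cdot d\qquad\text{for }d\ge0.
\end{equation}
For $(t,h)\in\Omega$ and $\theta<1$ close to $1$, apply \eqref{e.lower} to $\theta q$ at the point $h_0=h+(1-\theta)t\K q$. Using \eqref{e.tangent} and letting $\theta\to1$, we obtain
\begin{equation}\label{e.support}
f(t,h)\ge\V_t(q)+\tfrac12q\cdot h.
\end{equation}
In particular, $f(t,0)\ge\V_t(q)$.

Let $q_\lambda=2\nabla f(t,\lambda I)$, for $\lambda$ as in Proposition~\ref{p.char}. As $\lambda\downarrow0$, these matrices decrease to some $q^+$. Since $\nabla\psi$ is continuous, $q^+$ is a fixed point and $\V_t(q^+)=f(t,0)$.

Finally, let $q$ be any maximizer and let $0\le h\le\lambda I$. By \eqref{e.support} and increasing differences,
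\[
\tfrac12q\cdot h\le f(t,h)-f(t,0)\le\tfrac12q_\lambda\cdot h.
\]
So $q\le q_\lambda$ for all such $\lambda$, and $q\le q^+$.\qed

\section{Convergence of the free energy}\label{s.cvg}

\subsection{Proof of Theorem~\ref{t.main}}\label{s.main}

The sequence $\E F_n^\circ$ is bounded. Let $\mathcal P'$ be its limit along a subsequence. By Lemma~\ref{l.der}, we can extract a further subsequence along which $\bF_n^\kappa$ converges locally uniformly for every rational $\kappa<1$. By Proposition~\ref{p.consistent}(1), these limits agree where their domains overlap. They define a locally Lipschitz function $f$ on $\Omega$ with $f(0,\cdot)=\psi$.

Each $\bF_n^\kappa(t,\cdot)$ has increasing differences, and so does $f(t,\cdot)$. By convexity along the directions in $\Sym^{2L}_+$, the gradients $\nabla\bF^\kappa_n$ converge to $\nabla f$ at every interior point where $f(t,\cdot)$ is differentiable. Proposition~\ref{p.approx} then shows that $f$ satisfies the equation a.e.

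The diagonal blocks of $\frac1n\E V^\T V$ converge to $((1-\kappa)\Sigma-h_{11})^{-1}$ and $C$, by \eqref{e.V} and Lemma~\ref{l.SE}. Letting $\kappa\downarrow t$ in Lemma~\ref{l.der} gives the bounds in Definition~\ref{d.weak}(1). Thus $f$ is a weak solution. By Proposition~\ref{p.consistent}(2),
\begin{equation}\label{e.end}
\lim_{t\uparrow1}f(t,(1-t)h_0)=\mathcal P'\qquad\text{for every }h_0\in\D.
\end{equation}

Let $q\ge0$ with $q_{22}<C$, so that $\K q\in\D$. Applying \eqref{e.lower} at the point $(t,(1-t)\K q)$ and using \eqref{e.end}, we get $\mathcal P'\ge\mathcal P$.

Conversely, let $q$ be a maximizing fixed point at time $t$, and let $q'=tq$. Then $q'_{22}<C$. By \eqref{e.tangent}, the infimum in \eqref{e.main} at $q'$ is attained at $h=\K q'$. It equals
\[
\psi(t\K q)-\frac{t^2}4q\cdot\K q\ge\V_t(q)=f(t,0).
\]
So $\mathcal P'\le\mathcal P$. This proves \eqref{e.main}. Part (1) follows from Corollary~\ref{c.max} and \eqref{e.end}. Part (2) follows from Proposition~\ref{p.consistent}(1) with $\kappa=1$ and $t=0$, which gives $\frac1n\E\log p(Y|\chi)\to\psi(0)$.

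Suppose now that $B=0$. Let $t\uparrow1$ in \eqref{e.lower0}. By \eqref{e.growth}, the infimum there can be restricted to a compact set independent of $t$. So $\mathcal P$ is at least the right-hand side of \eqref{e.B=0}.

For the other inequality, note that
\[
\psi(a\oplus r)=\psi(a\oplus0)+\tfrac12C\cdot r-\mathcal I(r),
\]
where $\mathcal I(r)$ is the conditional mutual information of a Gaussian channel for $\bar X$ with signal-to-noise matrix $r$. Hence $\psi(a\oplus r)$ is convex in $r$; see Section~\ref{s.channels}. If $q$ is a fixed point at time $t$, then $r=tA\circ q_{11}$ is a critical point, and thus a minimizer, of $\psi(t(A\circ q_{22})\oplus r)-\frac12q_{22}\cdot r$. Therefore
\begin{equation}\label{e.upper0}
\V_t(q)\le\inf_{r\ge0}\Big\{\psi\big((A\circ tq_{22})\oplus r\big)-\frac12\,tq_{22}\cdot r\Big\}.
\end{equation}
Since $tq_{22}<C$, part (1) now gives \eqref{e.B=0}.\qed

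\subsection{Proof of Theorem~\ref{t.rnn}}

Here $B=0$, and $A$ is either the all-ones matrix or the identity. By oddness and induction, $C=\Sigma=\rho I$. Given $\chi$, the single-site process consists of the independent centered blocks
\[
\big(G^\pr l,\bar X^\pr{l+1},\bar Y^\pr l\big),\qquad0\le l\le L,
\]
where $G^\pr0$ is part of the hidden seed. The law of each block is invariant under a change of its sign.

For diagonal matrices $q$ and $r$, it follows that
\[
\psi(q\oplus r)=\sum_{l=0}^L\Psi(q_l,r_{l+1}),\qquad q_0=r_{L+1}=0.
\]
In particular, $\Psi$ is nondecreasing and has increasing differences, and $\mathsf W(q,0)=\Psi(q,0)$. For diagonal $q$, the convex function $r\mapsto\psi(q\oplus r)-\frac12q\cdot r$ is invariant under conjugation by diagonal sign matrices. Its infimum can thus be taken over diagonal $r$.

Consequently, the right-hand side of \eqref{e.rnnL} is the supremum in \eqref{e.B=0} restricted to diagonal $q$. If $A=I$, this restriction loses nothing, as one sees by testing with diagonal $r$. For the all-ones matrix, we use the following lemma together with \eqref{e.upper0}.

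\begin{lemma}
For the network \eqref{e.rnn} and $t\in(0,1)$, there is a maximizing fixed point whose blocks $q_{11}$ and $q_{22}$ are diagonal.
\end{lemma}

\begin{proof}
Fix $M>L$. Run $M$ copies of the network with the same $\Phi$ and $\chi$, and with independent hidden seeds and noises. This is a model with $LM$ steps that satisfies \ref{H1}--\ref{H3}. Its coordinates are indexed by $(l,a)$ with $a\in\mathbb Z/M\mathbb Z$. In both models, $\K q=q_{22}\oplus q_{11}$.

By Section~\ref{s.main} and Corollary~\ref{c.max}, the enlarged model has a greatest maximizer. Its single-site free energy and the map $\K$ respect permutations of the copies and the change of sign of any one copy. The greatest maximizer is invariant under these symmetries, so it has the form $q\otimes I_M$.

At a point $h\otimes I_M$, the copies are independent and centered given $\chi$. The single-site free energy there equals $M\psi(h)$, and its gradient is $\nabla\psi(h)\otimes I_M$. So $q'\otimes I_M$ is a fixed point if and only if $q'$ is one, and its value is then $M\V_t(q')$. Hence $q$ is a maximizer for the original model.

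Now relabel the copies differently at each step, by shifting the index $a$ by $l$ in the block $(G^\pr{l,a},\bar X^\pr{l+1,a},\bar Y^\pr{l,a})$. This preserves the law of the single-site process. So the single-site free energy is invariant under conjugation by the associated permutation matrix $O$. That matrix shifts the index by $l$ on $G^\pr{l,\cdot}$, and by $l-1$ on $\bar X^\pr{l,\cdot}$. In either of the two diagonal blocks, it transforms a matrix $s\otimes I_M$ into the matrix with entries
\begin{equation}\label{e.twist}
s_{lk}\,\mathbf 1_{\{a-l\,\equiv\,a'-k\}}\qquad\text{at }\big((l,a),(k,a')\big).
\end{equation}
The pattern is the same in the two blocks. Hence $\hat q=O(q\otimes I_M)O^\T$ satisfies $\K\hat q=O\,\K(q\otimes I_M)\,O^\T$. It is therefore a fixed point with the same value as $q\otimes I_M$.

It follows that $\hat q\le q\otimes I_M$. The two matrices have the same trace, so they are equal. Taking $a=a'$ and $l\ne k$ in \eqref{e.twist} shows that $q_{11}$ and $q_{22}$ are diagonal.
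\end{proof}

This proves \eqref{e.rnnL}. For \eqref{e.rate}, the lower bound follows by taking $q_1=\dots=q_L$, since $\mathsf W$ is finite on $[0,\rho)^2$ by \eqref{e.growth}.

For the upper bound, we check that $\mathsf W$ has increasing differences. Let $a\le b$ and $a'\le b'$. Let $r$ and $s$ attain the infima defining $\mathsf W(a,a')$ and $\mathsf W(b,b')$. If $r\ge s$, test $\mathsf W(a,b')$ with $r$ and $\mathsf W(b,a')$ with $s$. If $r\le s$, exchange the two test points and use the increasing differences of $\Psi$. In both cases,
\[
\mathsf W(a,b')+\mathsf W(b,a')\le\mathsf W(a,a')+\mathsf W(b,b').
\]
The list $(q_1,\dots,q_{L+1})$ is a permutation of $(q_0,\dots,q_L)$. Removing inversions one at a time gives
\[
\sum_{l=0}^L\mathsf W(q_l,q_{l+1})\le\sum_{l=0}^L\mathsf W(q_l,q_l)\le(L+1)\sup_q\mathsf W(q,q).
\]
This completes the proof.\qed

\subsection{Proof of Corollary~\ref{c.chaos}}

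For $\delta\in(0,\rho]$, let $J_\delta(s)$ be the mutual information, given $N$, between $N'$ and
\[
\sqrt{s/\delta}\;\varphi\big(\sqrt{\rho-\delta}N+\sqrt\delta N'\big)+Z.
\]
Then $\Psi(\rho-\delta,r)=\frac12\rho r-J_\delta((\beta+r)\delta)-\frac12\log(2\pi e)$. By \eqref{e.rate}, the limit in $n$ and $L$ equals
\[
\mathfrak i(\beta)=\inf_{\delta\in(0,\rho]}\sup_{s\ge0}\big\{J_\delta(s+\beta\delta)-s/2\big\}.
\]
Subtract $\sqrt{s/\delta}\,\varphi(\sqrt{\rho-\delta}N)$ from the signal. What remains converges in $L^2$ to $\sqrt s\,\varphi'(\sqrt\rho N)N'$ as $\delta\to0$. By Lemma~\ref{l.channel}, locally uniformly in $s$,
\[
J_\delta(s)\to\tfrac12\E\log\big(1+s\varphi'(\sqrt\rho N)^2\big).
\]
Also $J_\delta(s)\le\frac12\log(1+s\|\varphi'\|_\infty^2)$. So, for each $\beta\ge0$, the inner supremum tends as $\delta\to0$ to the claimed limit, which we call $\mathfrak h$. In particular, $\mathfrak i(\beta)\le\mathfrak h$.

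Given $\eps>0$, choose $\delta_0$ such that the inner supremum at $\beta=0$ exceeds $\mathfrak h-\eps$ for all $\delta\le\delta_0$. The same then holds for every $\beta$. For $\delta\ge\delta_0$, the inner supremum is at least $J_\delta(\beta\delta)\ge J_{\delta_0}(\beta\delta_0)$, because $\Psi$ is nondecreasing in $q$. This bound diverges as $\beta\to\infty$, since the signal has an absolutely continuous part. Hence $\mathfrak i(\beta)\to\mathfrak h$.\qed

\section{Auxiliary results}\label{s.aux}

\subsection{Gaussian channels}\label{s.channels}

We use three standard facts \cite{GSV,PP,RPD}. Let an array $S$ with finite fourth moments be observed as $S\sqrt r+Z$, together with any other data that are independent of $Z$ and do not depend on $r$. First, the conditional mutual information is concave in the matrix $r\ge0$. Second, its gradient is $\frac12\E[(S-\la S\ra)^\T(S-\la S\ra)]$; this is the I-MMSE relation. Third,
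\begin{equation}\label{e.second}
\text{the derivative of }\E|S-\la S\ra|^2\text{ in the direction }I\text{ is }-\E|\Cov(S)|^2.
\end{equation}

The first part of the next lemma is a version of the Wasserstein continuity of entropy \cite{PW}.

\begin{lemma}\label{l.channel}
Let $\mathcal M$, $\vartheta$ and $Z$ be independent, with $Z$ standard Gaussian in $\R^D$. For a square-integrable signal $\Theta=\Theta(\mathcal M,\vartheta)\in\R^D$, let $\ell_\Theta=-\log p(\Theta+Z|\mathcal M)$.
\begin{enumerate}
\item For two such signals, $\E|\ell_\Theta-\ell_{\Theta'}|\le2\sqrt D\,(\E|\Theta-\Theta'|^2)^{1/2}$.
\item If $(\mathcal M,\vartheta)$ is a standard Gaussian vector and $\Theta$ is locally Lipschitz, then $\operatorname{Var}\ell_\Theta\le cD(1+\E\|\nabla\Theta\|^4)^{1/2}$ for an absolute constant $c$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\vartheta'$ be a posterior sample and $Z'=\Theta(\mathcal M,\vartheta)+Z-\Theta(\mathcal M,\vartheta')$. By Bayes' rule, $(\mathcal M,\vartheta',Z')$ has the law of $(\mathcal M,\vartheta,Z)$.

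Let $\Delta=\Theta'-\Theta$. Along the segment from $\Theta$ to $\Theta'$, the derivative of $\ell$ is the posterior average of $Z'\cdot(\Delta(\mathcal M,\vartheta)-\Delta(\mathcal M,\vartheta'))$. The Cauchy--Schwarz inequality gives (1).

Similarly, the norm of the gradient of $\ell_\Theta$ in $(\mathcal M,\vartheta,Z)$ is at most the posterior average of
\[
|Z'|\big(1+2\|\nabla\Theta(\mathcal M,\vartheta)\|+\|\nabla\Theta(\mathcal M,\vartheta')\|\big).
\]
So (2) follows from the Gaussian Poincar\'e inequality.
\end{proof}

\subsection{State evolution as a coupling}

In the rest of the paper, $o(\sqrt n)$ and $O(1)$ refer to Euclidean norms and are meant in probability. Bounds of the form \eqref{e.moments} upgrade every $o(\sqrt n)$ estimate below to $L^2$.

Let $\varphi$ satisfy \ref{H1}. For $\delta\in(0,1]$, let $\varphi^\delta$ be obtained by truncating $\varphi$ at $\pm1/\delta$ and mollifying at scale $\delta$. It is bounded and Lipschitz. We set $\varphi^0=\varphi$.

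\begin{lemma}\label{l.cont}
Let $(a_i)$ be i.i.d.\ vectors with a Lebesgue density and a finite second moment. If $\sum_{i\le n}|a_i'-a_i|^2=o(n)$ and $\delta_n\to0$, then $\sum_{i\le n}|\varphi^{\delta_n}(a_i')-\varphi(a_i)|^2=o(n)$.
\end{lemma}

\begin{proof}
Fix $\eps>0$. The indices with $|a_i'-a_i|>\eps$ form a vanishing fraction. Their terms are at most $c(1+|a_i|^2+|a_i'-a_i|^2)$, so they contribute $o(n)$.

Once $\delta_n\le\eps$, each remaining term is bounded by a modulus $\varpi_\eps(a_i)\le c(1+|a_i|^2)$ that tends to zero with $\eps$ at every continuity point of $\varphi$. We conclude by the law of large numbers and dominated convergence.
\end{proof}

The next lemma is a form of state evolution, proved by Gaussian conditioning as in \cite{Bolthausen,BM,Lu}. What we need in addition is that $G'$ is independent of the known weights.

\begin{lemma}\label{l.SE}
Fix $0\le t\le\kappa\le1$ and consider the $\kappa$-model. After enlarging the probability space, there are arrays $G,G'\in\R^{n\times L}$, independent of the observation noises, with the following properties.
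\begin{enumerate}
\item The arrays $G,G',W,\chi,\omega$ are independent. The rows of $G$ and $G'$ are i.i.d.\ with laws $\mathcal N(0,t\Sigma)$ and $\mathcal N(0,(\kappa-t)\Sigma)$. Moreover, $G'$ is independent of $(\Phi(t),W,\chi,\omega)$.
\item Let $(\bar X_i,\bar U_i)$ solve \eqref{e.site} with the field $G_i+G_i'+W_i$ and the seeds $(\chi_i,\omega_i)$. Then $|X-\bar X|+|U-\bar U|=o(\sqrt n)$.
\item With $\Phi'=\Phi(\kappa)-\Phi(t)$, we have
\[
\Phi'^\pr lX^\pr l=G'^\pr l+(\kappa-t)\sum_{k<l}b_{lk}X^\pr k+o(\sqrt n).
\]
\end{enumerate}
\end{lemma}

\begin{proof}
Let $e^1,\dots,e^L$ be obtained from $X^\pr1,\dots,X^\pr L$ by the Gram--Schmidt procedure, with an arbitrary measurable choice in case of linear dependence. Let $\Pi_l$ be the projection on the span of $e^1,\dots,e^l$. The vector $e^l$ is determined by $(W,\chi,\omega)$ and by the images of $e^1,\dots,e^{l-1}$ under all the matrices in $\Phi(t)$ and $\Phi'$ and their transposes.

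The law of $\Phi'$ is invariant under simultaneous orthogonal conjugation, and its entries at different unordered pairs of indices are independent. By induction, given the information just listed, the compression of $\Phi'$ to the range of $I-\Pi_{l-1}$ is distributed as the compression of an independent copy. We can therefore write
\[
\sqrt n(I-\Pi_l)\Phi'^\pr ke^l=(I-\Pi_l)z^{l,k},\qquad\sqrt n(I-\Pi_l)(\Phi'^\pr k)^\T e^l=(I-\Pi_l)\bar z^{l,k}.
\]
Here the array $(z^{l,k},\bar z^{l,k})_{k\le L}\in\R^{n\times2L}$ has i.i.d.\ centered Gaussian rows with covariance $(\kappa-t)\left(\begin{smallmatrix}A&B\\B&A\end{smallmatrix}\right)$. Its components along $e^1,\dots,e^l$ are supplied by auxiliary Gaussian variables and are $O(1)$.

These $L$ arrays are independent. Since the argument also applies conditionally on $\Phi(t)$, they are independent of $(\Phi(t),W,\chi,\omega)$. The same construction for $\Phi(t)$ gives $L$ more arrays, and all $2L$ arrays are independent of each other and of $(W,\chi,\omega)$.

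For $j<i$, the component of $\sqrt n\Phi'^\pr le^i$ along $e^j$ is $\bar z^{j,l}\cdot e^i$. Its component along $e^i$ is $O(1)$. Expanding $X^\pr l$ in $e^1,\dots,e^l$, we obtain
\begin{equation}\label{e.expand}
\Phi'^\pr lX^\pr l=\sum_{j\le l}\frac{e^j\cdot X^\pr l}{\sqrt n}\,z^{j,l}+\sum_{j<l}\frac{\bar z^{j,l}\cdot X^\pr l}n\,\sqrt n\,e^j+O(1).
\end{equation}
Let $C=DD^\T$ be the Cholesky factorization. Set $G'^\pr l=\sum_{j\le l}D_{lj}z^{j,l}$, and define $G$ in the same way from the arrays of $\Phi(t)$. Then (1) holds.

We prove (2) and (3) by induction on $l$. Suppose that $U^\pr k-\bar U^\pr k=o(\sqrt n)$ for $k<l$. The vector $(\bar U_i,\chi_i,\omega_i)$ has a density, being a triangular transformation of a nondegenerate Gaussian vector. So Lemma~\ref{l.cont} gives $X^\pr l-\bar X^\pr l=o(\sqrt n)$.

By the law of large numbers and \ref{H3}, $e^j\cdot X^\pr l/\sqrt n\to D_{lj}$. By Gaussian regression,
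\[
\frac{\bar z^{j,l}\cdot X^\pr l}n\to\sum_{k<l}R_{lk}\Cov\big(\bar z_1^{j,l},G'^\pr k_1\big)=(\kappa-t)\sum_{k<l}b_{lk}D_{kj}.
\]
Since $\sum_jD_{kj}\sqrt n\,e^j=X^\pr k+o(\sqrt n)$, the expansion \eqref{e.expand} gives (3) at step $l$. The analogous identity holds for $\Phi(t)$. Inserting both into \eqref{e.kappa} gives $U^\pr l-\bar U^\pr l=o(\sqrt n)$.
\end{proof}

We record a stability property. Let $(X,U)$ be the $\kappa$-model, and let $\delta_n\to0$. Suppose that $\tilde X$ is computed from $\tilde U$ and the same seeds by the functions $\varphi_l^{\delta_n}$, and that
\begin{equation}\label{e.stable}
|\tilde U^\pr l-U^\pr l|\le O(1)\sum_{k\le l}|\tilde X^\pr k-X^\pr k|+o(\sqrt n)\qquad\text{for all }l.
\end{equation}
By Lemmas~\ref{l.cont} and \ref{l.SE}(2) and induction on $l$, the arrays $\tilde X$ and $\tilde U$ and the noiseless outputs then differ by $o(\sqrt n)$ from those of the $\kappa$-model.

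\subsection{Proof of Proposition~\ref{p.consistent}}\label{s.consistent}

For (1), let $(X,U)$ be the $\kappa$-model. Let $(\tilde X,\tilde U)$ be the $t$-model driven by $\Phi(t)$, the same seeds, and the noise $W+G'$. By Lemma~\ref{l.SE}(1), this noise has the right law, jointly with $(\Phi(t),\chi,\omega)$ and the vectors $N_i$. So the second model, with side channel $\Lambda_2\tilde X_i+N_i$, has free energy $\bF^t_n(t,h)$.

By Lemma~\ref{l.SE}(3), the condition \eqref{e.stable} holds. Write both side channels in the form \eqref{e.channel}, with the matrices $\Gamma$ and $\Xi$ of the $\kappa$-model. The two models are then Gaussian channels with the same noise and the same known variables $(\Phi(t),\chi)$. Their signals differ by $o(\sqrt n)$ in $L^2$. By Lemma~\ref{l.channel}(1), their entropies differ by $o(n)$. The values of $\E|Y'|^2$ also differ by $o(n)$, and (1) follows.

For (2), it is enough to consider sequences $t=t_n\uparrow1$. In the $t$-model, we may reveal $\Phi(1)-\Phi(t)$ as well, since it is independent of everything else. Write $W=\sqrt{1-t}\,W_0$. The $t$-model satisfies \eqref{e.stable} with respect to the $1$-model, because $\|\Phi^\pr l(1)-\Phi^\pr l(t)\|\to0$ in probability.

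At $h=(1-t)h_0$, neither $\Xi$ nor $\Lambda_1\Gamma^{-1}W_i$ depends on $t$, while $\Lambda_2\to0$. By Lemma~\ref{l.channel}(1), the free energy is within $o(1)$ of that of the $1$-model with an independent standard Gaussian $Y'$. The latter is $\E F_n^\circ$.\qed

\subsection{Concentration of the free energy}

\begin{lemma}\label{l.concent}
Fix $t\le\kappa<1$. In the $\kappa$-model, let $\ell$ be minus the log-density, given $(\Phi(t),\chi)$, of $Y$ together with finitely many observations $S\sqrt r+Z'$ with fixed matrices $r$. Then $\E|\ell-\E\ell|=o(n)$.
\end{lemma}

\begin{proof}
Let $\ell^\delta$ be the same quantity with each $\varphi_l$ replaced by $\varphi_l^\delta$. The stability property above holds for every sequence $\delta_n\to0$. With Lemma~\ref{l.channel}(1), it gives
\[
\lim_{\delta\to0}\limsup_{n\to\infty}\frac1n\E|\ell-\ell^\delta|=0.
\]
Now fix $\delta>0$. Write $\Phi(t)$ and $\Phi(\kappa)-\Phi(t)$ as $n^{-1/2}$ times linear combinations of standard Gaussian matrices and their transposes. The functions $\varphi^\delta_l$ are bounded and Lipschitz, so $|X|\le c_\delta\sqrt n$. By the chain rule, the derivative of the signal with respect to all the standard Gaussian inputs has operator norm at most $c_\delta(1+\max_l\|\Phi^\pr l(\kappa)\|)^L$. Lemma~\ref{l.channel}(2) gives $\operatorname{Var}\ell^\delta\le c_\delta n$, which completes the proof.
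\end{proof}

\end{document}
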